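\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\FH}{\mathcal{F}\dot H^{\frac12}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Sp}{\mathcal{S}_+}
\newcommand{\wk}{\rightharpoonup}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}

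\title[Scattering threshold without profile decomposition]{A short proof of the sharp scattering threshold for a mass-subcritical nonlinear Schr\"odinger system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the three-dimensional quadratic Schr\"odinger system with data in the scale-critical weighted space. Hamano and Masaki found the relation between two scattering thresholds for this system and described their optimizers, by means of linear and nonlinear profile decompositions. We give a short proof of these results which uses neither decomposition. Weak continuity of the flow and an elementary concentration inequality show that bounded data with unbounded space-time norms have, modulo symmetries, a non-scattering weak limit. The theorems then follow from the weak lower semicontinuity of the norm.
\end{abstract}

\maketitle

\section{Introduction}

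The subject of this paper is the system
\begin{equation}\tag{NLS}\label{NLS}
\begin{cases}
i\partial_tu+\Delta u=-2v\bar u,\\
i\partial_tv+\frac12\Delta v=-u^2
\end{cases}
\end{equation}
for complex-valued functions $u,v$ of $t\ge0$ and $x\in\R^3$. The data lie in
\[
\cH:=\FH\times\FH,\qquad \FH:=L^2(\R^3;|x|\,dx),
\]
and $\|\cdot\|$ is the Hilbert norm of either space. Bold letters stand for pairs, as in $\bu=(u,v)$. We put
\[
U(t):=\operatorname{diag}(e^{it\Delta},e^{\frac12it\Delta}),\qquad
Q(\ba,\bb):=(a_2\overline{b_1}+b_2\overline{a_1},\ a_1b_1).
\]
The map $Q$ is symmetric and real-bilinear, and $Q(\bu,\bu)=(2v\bar u,u^2)$. Solutions are measured in a Strichartz space $W$, defined in Subsection \ref{ss:spaces}. It is the space $W_1\times W_2$ of \cite{HM}.

\begin{definition}[Solution]
Let $I=[0,T]$ or $[0,T)$. A pair $\bu$ is a solution on $I$ with data $\bff\in\cH$ if $U(-t)\bu(t)\in C(I;\cH)$, $\bu\in W(I')$ for all compact intervals $I'\subset I$, and
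\[
\bu(t)=U(t)\bff+i\int_0^tU(t-s)Q(\bu,\bu)(s)\,ds\qquad(t\in I).
\]
\end{definition}

Each $\bff$ has a unique maximal solution $\Phi(\bff)$, defined on an interval $[0,T_{\max})$. It \emph{scatters} if $T_{\max}=\infty$ and $U(-t)\Phi(\bff)(t)$ converges in $\cH$ as $t\to\infty$. Let $\Sp$ be the set of data for which this happens, and let
\[
\Lambda(\bff):=\|\Phi(\bff)\|_{W([0,T_{\max}))}\in[0,\infty].
\]
Then $\bff\in\Sp$ exactly when $\Lambda(\bff)<\infty$. These standard facts are proved in Section \ref{s:local}.

The system is invariant under the scaling $\bu_{[h]}(t,x):=h^2\bu(h^2t,hx)$ and the Galilean transform
\[
B_\xi\bu(t,x):=\bigl(e^{-it|\xi|^2+ix\cdot\xi}u(t,x-2t\xi),\ e^{-2it|\xi|^2+2ix\cdot\xi}v(t,x-2t\xi)\bigr).
\]
The maps $G_{h,\xi}\bu:=(B_{-\xi}\bu)_{[h]}$, with $h>0$ and $\xi\in\R^3$, form a group $\cG$. It acts unitarily on the data by
\[
G_{h,\xi}(f,g)=\bigl(e^{-ix\cdot h\xi}f_{\{h\}},\ e^{-2ix\cdot h\xi}g_{\{h\}}\bigr),\qquad f_{\{h\}}(x):=h^2f(hx).
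\]

\subsection{Two scattering thresholds}
Since the work of Kenig and Merle \cite{KM}, sharp scattering criteria have usually been expressed through conserved quantities. For the present system in four dimensions, see \cite{IKN}. In three dimensions the problem is mass-subcritical, and scaling makes mass and energy small simultaneously. For the single mass-subcritical equation, Masaki \cite{Mas15,Mas17} therefore minimized a scale-invariant weighted quantity over all non-scattering data, and proved that the minimum is attained.

For \eqref{NLS}, every pair $(0,e^{\frac12it\Delta}v_0)$ is a scattering solution. This led Hamano and Masaki \cite{HM} to fix $v_0\in\FH$ and to introduce
\begin{gather*}
\ell_{v_0}:=\inf\{\|u_0\|:(u_0,v_0)\notin\Sp\},\\
\ell_{v_0}^\dagger:=\sup\{\ell\ge0:L_{v_0}(\ell)<\infty\},\qquad
L_{v_0}(\ell):=\sup_{\|u_0\|\le\ell}\Lambda(u_0,v_0),
\end{gather*}
where $\inf\emptyset=\infty$. The first number is the threshold for scattering, and the second is the threshold for uniform space-time bounds. A \emph{minimizer to $\ell_{v_0}$} is a solution $\Phi(u_0,v_0)$ which does not scatter and has $\|u_0\|=\ell_{v_0}$.

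\subsection{Main results}
The next three theorems are due to Hamano and Masaki. Together they are Theorems 1.6--1.9 and Remark 1.10 in the arXiv version of \cite{HM}.

\begin{theorem}\label{T:min}
For every $v_0\in\FH$ we have $\ell_{v_0}^\dagger=\min(\ell_0,\ell_{v_0})$, infinite values being allowed. In particular, $\ell_0^\dagger=\ell_0$.
\end{theorem}

\begin{theorem}\label{T:att}
(1) If $\ell_0^\dagger<\infty$, then $\ell_0$ has a minimizer.

(2) If $v_0\ne0$ and $\ell_{v_0}^\dagger=\ell_{v_0}<\ell_0$, then $\ell_{v_0}$ has a minimizer.
\end{theorem}

\begin{theorem}\label{T:esc}
Let $v_0\neq0$. Assume either that $\ell_{v_0}^\dagger<\ell_{v_0}$, or that $\ell_{v_0}^\dagger=\ell_{v_0}<\infty$ and $\ell_{v_0}$ has no minimizer. Let
\[
\|u_{0,n}\|<\ell_{v_0}^\dagger,\qquad\|u_{0,n}\|\to\ell_{v_0}^\dagger,\qquad\Lambda(u_{0,n},v_0)\to\infty.
\]
Then, along a subsequence, there are $h_n\in2^{\mathbb Z}$ and $\xi_n\in\R^3$ with $|\log h_n|+|\xi_n|\to\infty$, and a minimizer $\bu^{(0)}=(u^{(0)},v^{(0)})$ to $\ell_0$, such that
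\begin{equation}\label{E:data}
e^{-ix\cdot h_n\xi_n}(u_{0,n})_{\{h_n\}}\to u^{(0)}(0)\quad\text{in }\FH.
\end{equation}
Moreover, for every $\tau\in(0,T_{\max}(\bu^{(0)}))$,
\begin{equation}\label{E:exp}
\Phi(u_{0,n},v_0)=B_{\xi_n}\bigl(\bu^{(0)}_{[1/h_n]}\bigr)+(0,e^{\frac12it\Delta}v_0)+\be_n,\qquad
\sup_{0\le t\le\tau h_n^2}\|U(-t)\be_n(t)\|\to0.
\end{equation}
\end{theorem}

The norm $\|U(-t)\,\cdot\,\|$ is that of the space $\dot X^{1/2}_{1/2}(t)\times\dot X^{1/2}_1(t)$ in \cite{HM}. We derive all three theorems from the following one, which does not involve any threshold.

\begin{theorem}\label{T:cpt}
Let $\{\bff_n\}$ be bounded in $\cH$ and $\Lambda(\bff_n)\to\infty$, where $\Lambda(\bff_n)=\infty$ is allowed. Then, along a subsequence, there are $G_n=G_{h_n,\xi_n}$ with $h_n\in2^{\mathbb Z}$ such that $G_n\bff_n$ converges weakly to some $\bff\notin\Sp$.
\end{theorem}

\subsection{The method and its sources}
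A statement of this kind is implicit in \cite{HM}, so the new part of this paper is the proof. The argument in \cite{HM} uses the continuity of $L_{v_0}$, a linear profile decomposition based on an improved Strichartz estimate, and the superposition of arbitrarily many nonlinear profiles. The estimates for the superposition are referred there to \cite{Mas16}. We need none of these.

We remove a single weak limit $\bff$ from $\bff_n$ and compare $\Phi(\bff_n)$ with $\Phi(\bff)+\Phi(\bff_n-\bff)$. The interaction between the last two solutions is never estimated. If the first solution becomes much larger than their sum, then the difference has a nonzero weak limit after a symmetry is applied. But under any sequence of symmetries one of the two pieces of the data tends weakly to zero, and so weak continuity of the flow forces that limit to vanish.

The individual tools have well-known origins. Rusin and \v Sver\'ak \cite{RS} obtained minimal data for potential Navier--Stokes singularities from stability under weak convergence (see also \cite{JS}), and our deduction of the thresholds from Theorem \ref{T:cpt} follows their pattern. They rely on the energy inequality and $\varepsilon$-regularity. Here we remove one bubble and induct on the norm instead, an idea which goes back to Bourgain \cite{Bou}. For weak continuity of dispersive flows see \cite{BG,GM}. Lemma \ref{L:conc} is a variant of the refined Sobolev inequalities of \cite{GMO}. The function spaces and the local theory follow \cite{NO,Mas15,KMMV}. The idea of proving $\ell_{v_0}^\dagger\le\ell_0$ by scaling $v_0$ away is from \cite{HM}. No result of \cite{HM} is assumed.

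Section \ref{s:pre} fixes the spaces and the basic estimates, and Section \ref{s:local} contains the local theory. Theorem \ref{T:cpt} is proved in Section \ref{s:weak}, and Theorems \ref{T:min}--\ref{T:esc} in Section \ref{s:main}.

\section{Preliminary}\label{s:pre}

\subsection{The Galilean operator and function spaces}\label{ss:spaces}
We write $A\lesssim B$ if $A\le CB$ with an absolute constant $C$, and $A\sim B$ if $A\lesssim B\lesssim A$. For $t>0$ let
\[
\widetilde\bu(t,x):=\bigl(e^{-\frac{i|x|^2}{4t}}u(t,x),\ e^{-\frac{i|x|^2}{2t}}v(t,x)\bigr),\qquad J(t):=U(t)|x|^{\frac12}U(-t).
\]
The explicit formula for the Schr\"odinger kernel gives $\widetilde{J\bu}=\operatorname{diag}(\sqrt{2t},\sqrt t)\,|\nabla|^{1/2}\widetilde\bu$. For $1<r<6$, let $\dot X^r=\dot X^r(t)$ be the space of pairs with $\widetilde\bu\in\dot H^{\frac12,r}$, normed by
\begin{equation}\label{E:X}
\|\bu\|_{\dot X^r}:=\|J(t)\bu\|_{L^r}\sim t^{\frac12}\bigl\||\nabla|^{\frac12}\widetilde\bu\bigr\|_{L^r}.
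\end{equation}
Thus $\|\bu\|_{\dot X^2(t)}=\|U(-t)\bu\|$, which also makes sense at $t=0$. Sobolev embedding yields
\begin{equation}\label{E:Sob}
\|\bu\|_{L^p}\lesssim t^{-\frac12}\|\bu\|_{\dot X^r}\qquad\text{for }(r,p)=(2,3),\ (\tfrac{18}7,\tfrac92),\ (\tfrac{18}{11},\tfrac94).
\end{equation}

On an interval $I\subset[0,\infty)$ we use the following spaces, in which $L^{q,\alpha}_t$ is the Lorentz space:
\[
W:=L_t^{6,2}\dot X^{\frac{18}7},\quad
N:=L_t^{\frac65,2}\dot X^{\frac{18}{11}},\quad
S:=L_t^{\frac32,\infty}L_x^{\frac92},\quad
Y:=L_t^\infty\dot X^2\cap W\cap L_t^{\frac{12}5}\dot X^{\frac92}.
\]
The norm of $Y$ is the sum of the three norms. The quasi-norms of $N$ and $S$ are replaced by equivalent norms. The operator $J$ identifies $N$ with $L^{6/5,2}_tL^{18/11}_x$, so $N$ is reflexive.

If $d_I(\lambda)$ is the measure of $\{t\in I:\|\bu(t)\|_{\dot X^{18/7}}>\lambda\}$, then $\|\bu\|_{W(I)}^2=\int_0^\infty\lambda\,d_I(\lambda)^{1/3}\,d\lambda$. For $\bu\in W$, this quantity is continuous in the endpoints of $I$, by dominated convergence. Minkowski's inequality gives $\sum_j\|\bu\|_{W(I_j)}^6\le\|\bu\|_{W(I)}^6$ for non-overlapping $I_j\subset I$. Consequently:
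\begin{equation}\label{E:div}
\text{if $\|\bu\|_{W(I)}\le M$, then $I$ splits into at most $1+(M/\delta)^6$ intervals with $\|\bu\|_{W(I_j)}\le\delta$.}
\end{equation}

\subsection{Some estimates}
We quote the Strichartz estimates of Nakanishi and Ozawa \cite{NO} in the form \cite[Proposition 2.6]{KMMV}. The estimate for the second component follows by rescaling time.

\begin{proposition}[Strichartz estimates]
Let $\frac2q+\frac3r=\frac2a+\frac3b=\frac32$ and $2<r,b<6$. If $t_0\in I$ and
\begin{equation}\label{E:lin}
\bu(t)=U(t)\bg+i\int_{t_0}^tU(t-s)F(s)\,ds,
\end{equation}
then $\|\bu\|_{L^\infty_t\dot X^2\cap L_t^{q,2}\dot X^r}\lesssim\|\bg\|+\|F\|_{L_t^{a',2}\dot X^{b'}}$ on $I$.
\end{proposition}

Taking $(a,b)=(6,\frac{18}7)$ and $(q,r)=(6,\frac{18}7),(\frac{12}5,\frac92)$, we obtain
\begin{equation}\label{E:Str}
\|\bu\|_{Y(I)}\lesssim\|\bu(t_0)\|_{\dot X^2}+\|F\|_{N(I)}.
\end{equation}
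Likewise $\|U(-t)\bu(t)-U(-t')\bu(t')\|\lesssim\|F\|_{N([t',t])}$. Hence, if $F\in N(I)$, then $U(-t)\bu(t)$ is continuous in $\cH$ and has limits at the endpoints of $I$.

\begin{lemma}[Nonlinear estimates]
On any interval,
\begin{equation}\label{E:bil}
\|\ba\|_S\lesssim\|\ba\|_W,\qquad
\|Q(\ba,\bb)\|_N\lesssim\|\ba\|_S\|\bb\|_W+\|\ba\|_W\|\bb\|_S\lesssim\|\ba\|_W\|\bb\|_W.
\end{equation}
\end{lemma}

\begin{proof}
We use H\"older's inequality in Lorentz spaces \cite{ON}. The first bound follows from \eqref{E:Sob}, because $t^{-1/2}\in L^{2,\infty}$ and $L^{2,\infty}\cdot L^{6,2}\subset L^{3/2,\infty}$. For the second, note that $\widetilde{Q(\ba,\bb)}=Q(\widetilde\ba,\widetilde\bb)$. Apply \eqref{E:X}, the fractional Leibniz rule \cite[Proposition 3.3]{CW}
\[
\||\nabla|^{\frac12}(fg)\|_{L^{18/11}}\lesssim\|f\|_{L^{9/2}}\||\nabla|^{\frac12}g\|_{L^{18/7}}+\||\nabla|^{\frac12}f\|_{L^{18/7}}\|g\|_{L^{9/2}},
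\]
and $L^{3/2,\infty}\cdot L^{6,2}\subset L^{6/5,2}$.
\end{proof}

\subsection{Symmetries}
For $G=G_{h,\xi}$, direct computation gives $J(G\bu)=h^{-1/2}G(J\bu)$ and
\begin{equation}\label{E:G}
\widetilde{G\bu}(t,x)=h^2\,\widetilde\bu(h^2t,hx+2h^2t\xi).
\end{equation}
It follows that $\|G\bu\|_{W([0,T])}=\|\bu\|_{W([0,h^2T])}$, and the same holds for $Y$. Also $\Phi(G\bff)=G\Phi(\bff)$, so $\Lambda$ and $\Sp$ are invariant under $\cG$.

We say that $G_n=G_{h_n,\xi_n}$ \emph{escapes} if $|\log h_n|+|\xi_n|\to\infty$. We write $G_n\to G_{h,\xi}$ if $(h_n,\xi_n)\to(h,\xi)\in(0,\infty)\times\R^3$. Every sequence in $\cG$ has a subsequence of one of these two kinds.

\begin{lemma}\label{L:G}
(1) If $G_n\to G$ and $\bff_n\wk\bff$ in $\cH$, then $G_n\bff_n\wk G\bff$ and $G_n^{-1}\bff_n\wk G^{-1}\bff$.

(2) If $G_n$ escapes, then $G_n\bff\wk0$ for every $\bff\in\cH$.
\end{lemma}

\begin{proof}
The action is unitary and strongly continuous, which gives (1). For (2) it suffices to consider $\langle G_n\bff,\bg\rangle$ with $\bff,\bg\in C_c^\infty(\R^3\setminus\{0\})$, and we may pass to subsequences. If $|\log h_n|\to\infty$, the supports are eventually disjoint. If $\log h_n$ converges, then $|\xi_n|\to\infty$ and the Riemann--Lebesgue lemma applies.
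\end{proof}

\section{Local well-posedness and stability}\label{s:local}

\begin{proposition}\label{P:stab}
There are $\delta>0$ and constants $C(M)$ with the following properties. Let $\bu$ be a solution on $I=[0,T]$, and let $\|\by\|_{W(I)}\le M$.
\begin{enumerate}
\item If $\|\bu-\by\|_{S(I)}\le\delta$, then $\|\bu\|_{Y(I)}\le C(M)\|\bu(0)\|$.
\item If $\|\bu\|_{W(I)}\le M$, and $\by$ satisfies \eqref{E:lin} with $t_0=0$ and $F=Q(\by,\by)+E$, then
\[
\|\bu-\by\|_{Y(I)}\le C(M)\bigl(\|\bu(0)-\by(0)\|+\|E\|_{N(I)}\bigr).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By \eqref{E:div}, split $I$ into at most $1+(M/\delta)^6$ intervals $I_j=[t_j,t_{j+1}]$ with $\|\by\|_{W(I_j)}\le\delta$. Then $\|\bu\|_{S(I_j)}\lesssim\delta$, so \eqref{E:Str} and \eqref{E:bil} give
\[
\|\bu\|_{Y(I_j)}\lesssim\|\bu(t_j)\|_{\dot X^2}+\delta\|\bu\|_{W(I_j)}.
\]
The last term is finite, and is absorbed if $\delta$ is a small absolute constant. Now iterate in $j$.

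(2) The difference $\bd=\bu-\by$ satisfies \eqref{E:lin} with $F=Q(\bu+\by,\bd)-E$. Split $I$ so that $\|\bu+\by\|_{W(I_j)}\le\delta$. Then
\[
\|\bd\|_{Y(I_j)}\lesssim\|\bd(t_j)\|_{\dot X^2}+\delta\|\bd\|_{W(I_j)}+\|E\|_{N(I)},
\]
and we conclude in the same way.
\end{proof}

Part (2) gives uniqueness. Its only other use is in the proof of \eqref{E:exp}. Part (1) with $\by=\bu$ shows that solutions satisfy
\begin{equation}\label{E:Y}
\|\bu\|_{W(I)}\le M\quad\Longrightarrow\quad\|\bu\|_{Y(I)}\le C(M)\|\bu(0)\|.
\end{equation}
Letting $T\to\infty$, we see that this also holds for $I=[0,\infty)$.

\begin{proposition}[Existence and scattering criterion]
Every $\bff\in\cH$ has a unique maximal solution, and $\bff\in\Sp$ if and only if $\Lambda(\bff)<\infty$.
\end{proposition}

\begin{proof}
If $t_0\in I$ and $\|U(t)\bg\|_{W(I)}$ is small, then \eqref{E:lin} with $F=Q(\bu,\bu)$ is solvable in $W(I)$. This follows from \eqref{E:Str}, \eqref{E:bil} and the contraction principle in a small ball of $W(I)$. For a given $\bg$, smallness holds on short intervals. Together with uniqueness, this yields the maximal solution $\bu=\Phi(\bff)$.

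If $\Lambda(\bff)<\infty$, then $Q(\bu,\bu)\in N([0,T_{\max}))$, so $U(-t)\bu(t)$ converges as $t\uparrow T_{\max}$. If $T_{\max}$ were finite, we could continue $\bu$ beyond it. Hence $\bu$ scatters. Conversely, let $\bg(t):=U(-t)\bu(t)\to\bg_+$ as $t\to\infty$. Then
\[
\|U(t)\bg(t_0)\|_{W([t_0,\infty))}\lesssim\|U(t)\bg_+\|_{W([t_0,\infty))}+\|\bg(t_0)-\bg_+\|\to0\qquad(t_0\to\infty).
\]
By the first paragraph and uniqueness, $\bu\in W([t_0,\infty))$ for large $t_0$.
\end{proof}

\section{Weak limits of solutions}\label{s:weak}

\subsection{Weak continuity of the flow}

\begin{lemma}\label{L:weak}
Let $I=[0,1]$ or $[0,\infty)$, and let $\bff_n\wk\bff$ in $\cH$. If each $\Phi(\bff_n)$ exists on $I$ and has $W(I)$-norm at most $M$, then the same is true of $\Phi(\bff)$. Moreover, $\Phi(\bff_n)(1)\wk\Phi(\bff)(1)$ in $L^3$.
\end{lemma}

\begin{proof}
Let $\bu_n=\Phi(\bff_n)$. By \eqref{E:bil} and reflexivity, $Q(\bu_n,\bu_n)\wk F$ in $N(I)$ along a subsequence. Define $\bu$ by \eqref{E:lin} with $t_0=0$ and $\bg=\bff$. Bounded linear maps preserve weak convergence. So \eqref{E:Str} shows that $\bu_n\wk\bu$ in $W(I)$, and that $\bu_n(t)\wk\bu(t)$ in $\dot X^2(t)\subset L^3$ for each $t>0$ in $I$. In particular $\|\bu\|_{W(I)}\le M$.

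Rellich's theorem, applied to $\widetilde\bu_n(t)\in\dot H^{1/2}$, gives $\bu_n(t)\to\bu(t)$ in $L^2_{\rm loc}(\R^3)$ for each such $t$. By \eqref{E:Sob} and \eqref{E:Y}, $t^{1/2}\|\bu_n(t)\|_{L^3}$ is uniformly bounded. Dominated convergence now gives $Q(\bu_n,\bu_n)\to Q(\bu,\bu)$ in $L^1_{\rm loc}((I\setminus\{0\})\times\R^3)$. Since $N(I)$ embeds in this space by \eqref{E:Sob}, we get $F=Q(\bu,\bu)$. Thus $\bu=\Phi(\bff)$ on $I$. The limit does not depend on the subsequence, so the whole sequence converges.
\end{proof}

\subsection{Concentration}
Let $P_Kf=K^3\chi(K\cdot)*f$ be the usual smooth projection to frequencies $\lesssim K$, where $\chi$ is an even Schwartz function. For $R>0$ define
\[
\omega_R(\bd):=\int_{\R^3}\widetilde\bd(1,x)\,R^3\chi(Rx)\,dx\in\mathbb C^2.
\]
This is a bounded linear function of $\bd(1)\in L^3$, with $|\omega_R(\bd)|\lesssim R\|\bd(1)\|_{L^3}$.

\begin{lemma}\label{L:conc}
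For $R>0$ and $\bd\in Y(I)$, where $I=[0,T]$,
\[
\|\bd\|_{S(I)}\lesssim R^{-\frac12}\|\bd\|_{Y(I)}+\|\bd\|_{Y(I)}^{\frac23}\,\Omega^{\frac13},\qquad
\Omega:=\sup_{h^2\le T,\ \xi\in\R^3}|\omega_R(G_{h,\xi}\bd)|.
\]
\end{lemma}

\begin{proof}
Split $\widetilde\bd(t)$ at the frequency $K=R/\sqrt t$. Bernstein's inequality and \eqref{E:X} give
\[
\|(1-P_K)\widetilde\bd(t)\|_{L^{9/2}}\lesssim R^{-\frac12}t^{-\frac14}\|\bd(t)\|_{\dot X^{9/2}}.
\]
Since $t^{-1/4}\in L^{4,\infty}$ and $\frac14+\frac5{12}=\frac23$, this part contributes the first term.

By \eqref{E:G} with $h=\sqrt t$, we have $\omega_R(G_{h,\xi}\bd)=t\,(P_K\widetilde\bd)(t,2t\xi)$. Hence $\|P_K\widetilde\bd(t)\|_{L^\infty}\le\Omega/t$, and \eqref{E:Sob} gives
\[
\|P_K\widetilde\bd(t)\|_{L^{9/2}}\le\|P_K\widetilde\bd(t)\|_{L^3}^{\frac23}\|P_K\widetilde\bd(t)\|_{L^\infty}^{\frac13}\lesssim t^{-\frac23}\|\bd\|_{Y(I)}^{\frac23}\Omega^{\frac13}.
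\]
Since $t^{-2/3}\in L^{3/2,\infty}$, this part contributes the second term.
\end{proof}

It follows that a large solution separates from any bounded function while its own norm is still under control.

\begin{proposition}[Separation]\label{P:sep}
For every $A>0$ there are $M,R,c>0$ with the following property. If $\|\bff\|\le A$, $\Lambda(\bff)>M$ and $\|\by\|_{Y([0,\infty))}\le A$, then there is $G\in\cG$ such that $\Phi(G\bff)$ exists on $[0,1]$ and
\[
\|\Phi(G\bff)\|_{W([0,1])}\le M,\qquad|\omega_R(\Phi(G\bff)-G\by)|\ge c.
\]
\end{proposition}

\begin{proof}
Put $M:=C(A)A+1$ and $\bu=\Phi(\bff)$. Choose $I=[0,T]$, with $T<T_{\max}$, such that $\|\bu\|_{W(I)}=M$. Proposition \ref{P:stab}(1) forces $\|\bu-\by\|_{S(I)}>\delta$, while \eqref{E:Y} gives $\|\bu-\by\|_{Y(I)}\le C(M)A+A$.

Apply Lemma \ref{L:conc} to $\bd=\bu-\by$, with $R=R(A)$ so large that the first term contributes at most $\delta/2$. We obtain $G=G_{h,\xi}$ with $h^2\le T$ and $|\omega_R(G\bd)|\ge c(A)>0$. Finally, $G\bu=\Phi(G\bff)$ has $W$-norm $M$ on $[0,T/h^2]\supset[0,1]$.
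\end{proof}

\subsection{Proof of Theorem \ref{T:cpt}}
By a \emph{limit} of a bounded sequence $\{\bff_n\}$ we mean a weak limit of $G_n\bff_n$ along a subsequence, for some $G_n\in\cG$. Call the sequence \emph{bad} if $\Lambda(\bff_n)\to\infty$ although all of its limits lie in $\Sp$. Passing to a subsequence or applying elements of $\cG$ preserves this property.

Suppose that bad sequences exist. Let $m$ be the infimum of $\limsup\|\bff_n\|$ over all of them, and put $A:=m+1$.

\emph{Step 1. There is $\kappa>0$ such that every bad sequence with $\|\bff_n\|\le A$ has a limit of norm at least $\kappa$.}
For large $n$, Proposition \ref{P:sep} with $\by=0$ provides $G_n$. Let $G_n\bff_n\wk\bff$ along a subsequence. By Lemma \ref{L:weak}, $\|\Phi(\bff)\|_{W([0,1])}\le M$ and $|\omega_R(\Phi(\bff))|\ge c$. Then \eqref{E:Sob} and \eqref{E:Y} give $c\lesssim R\,C(M)\|\bff\|$. The constants depend only on $A$, which proves the claim.

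\emph{Step 2. Removal of one limit.}
Choose a bad sequence with $\|\bff_n\|\le A$ and $\limsup\|\bff_n\|^2<m^2+\kappa^2$. By Step 1 we may assume that $\bff_n\wk\bff$, where $\|\bff\|\ge\kappa$ and $\bff\in\Sp$. Then $\br_n:=\bff_n-\bff\wk0$, and
\begin{equation}\label{E:drop}
\limsup\|\br_n\|^2=\limsup\|\bff_n\|^2-\|\bff\|^2<m^2.
\end{equation}
Given any $G_n\in\cG$, Lemma \ref{L:G} shows that along a subsequence
\begin{equation}\label{E:ab}
G_n\bff\wk\ba,\qquad G_n\br_n\wk\bb,\qquad\text{with }\ba=0\text{ or }\bb=0.
\end{equation}
Indeed, $\ba=0$ if $G_n$ escapes, and $\bb=0$ if $G_n$ converges. In particular, every nonzero limit of $\{\br_n\}$ is a limit of $\{\bff_n\}$. So all limits of $\{\br_n\}$ lie in $\Sp$. By \eqref{E:drop} this sequence is not bad. Hence $\Lambda(\br_n)$ is bounded along a subsequence, to which we pass.

\emph{Step 3. The contradiction.}
By \eqref{E:Y}, the functions $\by_n:=\Phi(\bff)+\Phi(\br_n)$ are bounded in $Y([0,\infty))$. Apply Proposition \ref{P:sep} to $\bff_n$ and $\by_n$, with a larger value of $A$. We obtain $R',c'>0$ and, for large $n$, elements $G_n$ such that $\Phi(G_n\bff_n)$ is bounded in $W([0,1])$ and
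\[
\bigl|\omega_{R'}\bigl(\Phi(G_n\bff_n)-\Phi(G_n\bff)-\Phi(G_n\br_n)\bigr)\bigr|\ge c'.
\]
The other two solutions here are also bounded in $W([0,1])$, since $\Lambda$ is invariant. Pass to a subsequence satisfying \eqref{E:ab}, and apply Lemma \ref{L:weak} to each of the three solutions. This gives
\[
\bigl|\omega_{R'}\bigl(\Phi(\ba+\bb)-\Phi(\ba)-\Phi(\bb)\bigr)\bigr|\ge c'.
\]
But the left side is zero, because $\ba=0$ or $\bb=0$, and $\Phi(0)=0$. Therefore there are no bad sequences.

It remains to make $h_n$ dyadic. Choose $\theta_n\in[1,2)$ with $\theta_nh_n\in2^{\mathbb Z}$, pass to a subsequence along which $\theta_n$ converges, and replace $G_n$ by $G_{\theta_n,0}G_n=G_{\theta_nh_n,\xi_n}$. By Lemma \ref{L:G}(1), this only rescales the weak limit. \qed

\section{Proof of Theorems \ref{T:min}, \ref{T:att} and \ref{T:esc}}\label{s:main}

Fix $v_0\in\FH$ and write $\ell^\dagger=\ell_{v_0}^\dagger$. The function $L_{v_0}$ is non-decreasing, so $L_{v_0}(\ell)=\infty$ implies $\ell^\dagger\le\ell$.

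\begin{proof}[Proof of Theorems \ref{T:min} and \ref{T:att}]
We first show that
\begin{equation}\label{E:upper}
\ell^\dagger\le\min(\ell_0,\ell_{v_0}).
\end{equation}
If $(\phi,v_0)\notin\Sp$, then $L_{v_0}(\|\phi\|)=\infty$. Hence $\ell^\dagger\le\ell_{v_0}$. Next let $(\phi,0)\notin\Sp$. Since $(\phi,(v_0)_{\{n\}})\wk(\phi,0)$, Lemma \ref{L:weak} with $I=[0,\infty)$ shows that
\[
\Lambda(\phi_{\{1/n\}},v_0)=\Lambda(\phi,(v_0)_{\{n\}})
\]
is unbounded. So $L_{v_0}(\|\phi\|)=\infty$ again, and $\ell^\dagger\le\ell_0$.

If $\ell^\dagger=\infty$, then \eqref{E:upper} is an equality. Assume $\ell^\dagger<\infty$, and take any sequence with
\begin{equation}\label{E:seq}
\limsup\|u_{0,n}\|\le\ell^\dagger,\qquad\Lambda(u_{0,n},v_0)\to\infty.
\end{equation}
One exists because $L_{v_0}(\ell^\dagger+\frac1n)=\infty$. By Theorem \ref{T:cpt}, $G_n(u_{0,n},v_0)\wk\bff\notin\Sp$ along a subsequence. After a further extraction there are two cases, in each of which we use Lemma \ref{L:G}.

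\emph{Case A: $G_n\to G$.} Then $(u_{0,n},v_0)\wk G^{-1}\bff\notin\Sp$, so $G^{-1}\bff=(\phi,v_0)$ for some $\phi$. Weak lower semicontinuity of the norm and \eqref{E:upper} give
\[
\ell_{v_0}\le\|\phi\|\le\ell^\dagger\le\ell_{v_0}.
\]
Thus $\ell^\dagger=\ell_{v_0}$, and $\Phi(\phi,v_0)$ is a minimizer to $\ell_{v_0}$.

\emph{Case B: $G_n$ escapes.} Then $G_n(0,v_0)\wk0$. Hence $\bff=(\phi,0)$ for some $\phi$, and $G_n(u_{0,n},0)\wk(\phi,0)$. In the same way,
\[
\ell_0\le\|\phi\|\le\ell^\dagger\le\ell_0.
\]
Thus $\ell^\dagger=\ell_0$, and $\Phi(\phi,0)$ is a minimizer to $\ell_0$. Since $\limsup\|u_{0,n}\|\le\|\phi\|$, the convergence $G_n(u_{0,n},0)\to(\phi,0)$ is strong.

In both cases \eqref{E:upper} is an equality, which proves Theorem \ref{T:min}. If $v_0=0$, either case yields a minimizer to $\ell_0$. If $\ell^\dagger<\ell_0$, only Case A is possible. This proves Theorem \ref{T:att}.
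\end{proof}

\begin{proof}[Proof of Theorem \ref{T:esc}]
The given sequence satisfies \eqref{E:seq}, and the hypothesis excludes Case A. Case B provides the parameters $h_n,\xi_n$, the minimizer $\bu^{(0)}=\Phi(\phi,0)$, and the convergence \eqref{E:data}.

To prove \eqref{E:exp}, put $\bz:=(0,e^{\frac12it\Delta}v_0)$ and $\bu_n:=G_n\Phi(u_{0,n},v_0)$. The solution $\bu_n$ is global because $\|u_{0,n}\|<\ell^\dagger$. We compare it on $[0,\tau]$ with $\by_n:=\bu^{(0)}+G_n\bz$. We have $\|\bu_n(0)-\by_n(0)\|\to0$ by \eqref{E:data}. Since $G_n\bz$ is a free solution with zero first component, $\by_n$ satisfies the equation in Proposition \ref{P:stab}(2) with the error
\[
E_n=-2Q(\bu^{(0)},G_n\bz).
\]

We claim that $\|E_n\|_{N([0,\tau])}\to0$. By \eqref{E:X}, $C_c^\infty((0,\infty)\times\R^3)$ is dense in $W([0,\infty))$, and $G_n$ is an isometry of this space. By \eqref{E:bil}, we may therefore replace $\mathbf 1_{[0,\tau]}\bu^{(0)}$ and $\bz$ by functions supported in a compact set $K\subset(0,\infty)\times\R^3$. Then $E_n(t,x)\ne0$ requires that both $(t,x)$ and $(h_n^2t,h_nx+2h_n^2t\xi_n)$ lie in $K$, by \eqref{E:G}. This bounds $|\log h_n|+|\xi_n|$. So $E_n=0$ for large $n$ after the replacement, and the claim follows.

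Choose $M$ such that $\|\by_n\|_{W([0,\tau])}\le M-1$ for all $n$. Whenever $T\le\tau$ and $\|\bu_n\|_{W([0,T])}\le M$, Proposition \ref{P:stab}(2) gives $\|\bu_n-\by_n\|_{Y([0,T])}\le\varepsilon_n$, where $\varepsilon_n\to0$ is independent of $T$. Once $\varepsilon_n<1$, the continuous function $T\mapsto\|\bu_n\|_{W([0,T])}$ cannot reach $M$ on $[0,\tau]$. Hence $\|\bu_n-\by_n\|_{Y([0,\tau])}\to0$. Applying $G_n^{-1}$, we obtain
\[
\bigl\|\Phi(u_{0,n},v_0)-G_n^{-1}\bu^{(0)}-\bz\bigr\|_{Y([0,\tau h_n^2])}\to0.
\]
Since $G_n^{-1}\bu^{(0)}=B_{\xi_n}(\bu^{(0)}_{[1/h_n]})$, this contains \eqref{E:exp}.
\end{proof}

\end{document}
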